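\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\bar L}
\newcommand{\Tst}{\mathsf T_{\mathrm{st}}}
\newcommand{\Tpl}{\mathsf T_{\mathrm{PL}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{Gradient-free optimization of highly smooth non-convex functions:\\ minimax rates and an optimal algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

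\begin{abstract}
We study the minimization of a non-convex $\beta$-H\"older function on $\R^d$, $\beta\ge2$, from $T$ pairs of noisy function values. Akhavan, Chzhen, Pontil and Tsybakov obtained the rate $(d^2/T)^{(\beta-1)/(2\beta-1)}$ for the squared norm of the gradient. We show that the minimax rate is $(d^2/T)^{2(\beta-1)/(3\beta)}$, which is faster for every $\beta>2$. We also find the minimax rate under the Polyak--\L ojasiewicz condition, including its dependence on the condition number. The upper bounds hold in all dimensions and allow biased and dependent noise. They are attained by a kernel method with extrapolated momentum. The lower bounds hold for Gaussian noise in every dimension $d\ge26$, with no relation required between $d$ and $T$, and they match the upper bounds without logarithmic factors. Some restriction on the dimension is needed: for $d<3\beta/(\beta-1)$ a stationary point can be found polynomially faster.
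\end{abstract}

\section{Introduction}

Suppose that a function $f:\R^d\to\R$ with $f^\star=\inf f>-\infty$ can be observed only through its values, and that each value carries its own additive noise. Since the work of \citet{PT90} it has been known that higher order smoothness of $f$ accelerates optimization in this model; see also \citet{BP16} and \citet{APT20}.

For $\beta$-H\"older functions with $\bL$-Lipschitz gradient, \citet{ACPT} proved three upper bounds after $T$ rounds of two queries:
\begin{align}
\E\|\nabla f(\hat x)\|^2&\lesssim (d^2/T)^{\frac{\beta-1}{2\beta-1}}&&\text{with no further assumption},\label{old1}\\
\E f(\hat x)-f^\star&\lesssim \alpha^{-1}\big(\bL d^2/(\alpha T)\big)^{\frac{\beta-1}{\beta}}&&\text{for $\alpha$-gradient dominant $f$},\label{old2}\\
\E f(\hat x)-f^\star&\lesssim \alpha^{-1}(d^2/T)^{\frac{\beta-1}{\beta}}&&\text{for $\alpha$-strongly convex $f$}.\label{old3}
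\end{align}
The dimension factor in \eqref{old3} was recently shown to be optimal by \citet{Zhang26} and \citet{Loginov26}. The present paper treats the two non-convex cases. We improve \eqref{old1} and \eqref{old2} for all $\beta>2$, and we prove matching lower bounds for all $\beta\ge2$.

\subsection{Summary of the results}

In this subsection the smoothness constants, the noise level and the initial gap $f(0)-f^\star$ are treated as fixed. The theorems below track all of them.

\paragraph{Minimax rate under only smoothness assumption.}
For $d\ge26$, the minimax value of $\E\|\nabla f(\hat x)\|^2$ is of order
\begin{equation}\label{rate1}
\min\Big\{1,\ \Big(\frac{d^2}{T}\Big)^{\frac{2(\beta-1)}{3\beta}}\Big\}.
\end{equation}
Equivalently, an $\eps$-stationary point costs $d^2\eps^{-3\beta/(\beta-1)}$ queries. The upper bound holds for all $d$.

The closest result is due to \citet{Liu26}. In a model with decision-dependent noise they obtain the upper bounds $d^2\eps^{-6}$ for a Lipschitz gradient and $d^2\eps^{-9/2}$ for a Lipschitz Hessian. These are the cases $\beta=2$ and $\beta=3$ of our upper bound. For $\beta>3$ our exponent is smaller than both $9/2$ and the exponent given by \eqref{old1}. We know of no earlier matching lower bound for any $\beta$. The lower bound $d\eps^{-4}$ of \citet{XY26} concerns a different oracle, which allows the same random sample to be evaluated at several points.

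\paragraph{Minimax rate under smoothness and Polyak--\L ojasiewicz assumptions.}
For $d\ge26$ and $\alpha\le\bL/3$, the minimax value of $\E f(\hat x)-f^\star$ is of order
\begin{equation}\label{rate2}
\min\Big\{1,\ \frac1\alpha\Big(\frac{d^2}{T}\Big)^{\frac{\beta-1}{\beta}}+\frac1\alpha\Big(\frac{d^2}{\alpha T}\Big)^{\frac{2(\beta-1)}{\beta+2}}\Big\}.
\end{equation}
Again the upper bound holds for all $d$. For $\beta=2$ this shows that the condition number in \eqref{old2} cannot be removed. For $\beta>2$ it appears only in a term that decays faster. Once $T\ge d^2\alpha^{-2\beta/(\beta-2)}$, the strongly convex rate \eqref{old3} holds without convexity. For first order stochastic oracles, the role of the condition number is studied by \citet{MKT26}.

\paragraph{The role of the dimension.}
The lower bounds of \citet{CDHS20} and \citet{Arj23} for derivative oracles need a dimension that grows with $1/\eps$. Ours hold in each fixed dimension $d\ge26$ and also give the factor $d^2$. We show that the rate \eqref{rate1} can be beaten when $d<3\beta/(\beta-1)$. We do not determine the exact threshold, nor the minimax rates for $d\le25$.

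\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and for the operator norm of multilinear forms. The $j$-th derivative of $f$ is $f^{(j)}$, and $B(p,R)$ is an open ball. The integer $\ell$ is the largest one strictly below $\beta$. Unless stated otherwise, $c$ and $C$ are positive constants that depend at most on $\beta$ and may change from line to line.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} describes the model and Section~\ref{sec:algo} the algorithm. The upper bounds are stated in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes of functions}
We use the classes of \citet{ACPT}.

\begin{definition}
The class $\cF_\beta(L)$ consists of the $\ell$ times continuously differentiable functions with $\|f^{(\ell)}(x)-f^{(\ell)}(z)\|\le L\|x-z\|^{\beta-\ell}$ for all $x,z$. A function is \emph{$\alpha$-gradient dominant} if $\|\nabla f(x)\|^2\ge2\alpha(f(x)-f^\star)$ for all $x$.
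\end{definition}

\begin{assumption}\label{as:f}
$f\in\cF_\beta(L)\cap\cF_2(\bL)$, where $\beta\ge2$, and $L=\bL$ if $\beta=2$.
\end{assumption}

All our bounds are expressed through the length scale
\begin{equation}\label{h}
h=h(\eps)=\max\big\{(\eps/L)^{1/(\beta-1)},\ \eps/\bL\big\},
\end{equation}
which solves $\min\{Lh^{\beta-1},\bL h\}=\eps$.

\subsection{Noise and query complexity}
In round $t$ a strategy draws a fresh random variable. Using it and the past, the strategy chooses $z_t,z_t'\in\R^d$ and observes $y_t=f(z_t)+\xi_t$ and $y_t'=f(z_t')+\xi_t'$. Let $\E_t$ denote expectation given the history before round $t$.

\begin{assumption}\label{as:noise}
Given the history before round $t$, the pair $(\xi_t,\xi_t')$ is independent of the fresh random variable. Moreover, $\E_t\xi_t^2\le\sigma^2$ and $\E_t(\xi_t')^2\le\sigma^2$.
\end{assumption}

This is the noise condition of \citet{ACPT}, except that we impose both of its parts conditionally on the whole past. It covers independent Gaussian noise as well as any deterministic sequence bounded by $\sigma$.

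Fix $\Delta>0$. Let $\Tst(\eps)$ be the least number of rounds in which some strategy returns $\hat x$ with $\E\|\nabla f(\hat x)\|^2\le\eps^2$, whenever Assumptions~\ref{as:f} and~\ref{as:noise} hold and $f(0)-f^\star\le\Delta$. Define $\Tpl(\delta)$ in the same way for $\alpha$-gradient dominant functions and the requirement $\E f(\hat x)-f^\star\le\delta$.

\section{Algorithm}\label{sec:algo}

The bound \eqref{old1} uses higher order smoothness only to reduce the bias of a gradient estimator. We use it a second time, to carry old gradient estimates along the trajectory.

This idea is known for first order oracles. It is the gradient transport of \citet{Arnold19} and \citet{CM20}, extended to higher orders by \citet{He24}. We combine it with the spherical kernel estimator of \citet{BP16}, and we use the current estimate as a control variate, in the spirit of \citet{SEGA}.

\paragraph{Gradient estimator.}
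Let $r,s$ be uniform on $[-1,1]$ and $\zeta$ uniform on the unit sphere, all independent. Fix polynomials $W_0,\dots,W_\ell$ with $\E[r^iW_j(r)]=\mathbf 1\{i=j\}$ for $0\le i,j\le\ell$. For $0\le a\le\gamma\le1$ with $\gamma>0$, put
\[
W_{a,\gamma}=W_0+\gamma^{-1}\sum_{j=1}^{\ell-1}a^jW_j .
\]
Then $|W_{a,\gamma}|\le C$ on $[-1,1]$, and every polynomial $P$ of degree at most $\ell-1$ satisfies
\begin{equation}\label{repro}
\E[P(s)W_{a,\gamma}(s)]=P(0)+\frac{P(a)-P(0)}{\gamma}.
\end{equation}
Given $x,m\in\R^d$ and a unit vector $u$, query the two points $x+h(su\pm r\zeta)$, observe $y,y'$, and set
\[
g(x,m,u,a,\gamma)=m+\frac d{2h}\big(y-y'-2hr\langle m,\zeta\rangle\big)\,W_1(r)\,W_{a,\gamma}(s)\,\zeta .
\]

\begin{lemma}[Bias and variance]\label{lem:bv}
Let Assumptions~\ref{as:f} and~\ref{as:noise} hold, let $h=h(\eps)$, and let the arguments of $g$ be determined by the history. Put $G=\nabla f(x)+\gamma^{-1}\big(\nabla f(x+ahu)-\nabla f(x)\big)$. There is $C_1=C_1(\beta)\ge1$ such that
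\[
\|\E_tg-G\|^2\le C_1\eps^2,\qquad \E_t\|g-m\|^2\le C_1\big(d\|m-\nabla f(x)\|^2+\Gamma\eps^2\big),
\]
where
\[
\Gamma=\frac{d^2\sigma^2}{\eps^2h^2}+d\Lambda^2,\qquad \Lambda=\frac{\bL h}{\eps}\ge1 .
\]
\end{lemma}

\begin{proof}
Put $\phi=f-\langle m,\cdot\rangle$ and $\varphi(\zeta)=\phi(x+hsu+hr\zeta)-\phi(x+hsu-hr\zeta)$. Then $y-y'-2hr\langle m,\zeta\rangle=\varphi(\zeta)+\xi_t-\xi_t'$. The noise does not contribute to $\E_tg$, because $\zeta$ is centered and independent of it. With $U$ uniform in the unit ball, the divergence theorem gives
\[
\E_tg=\E_t\big[rW_1(r)\,W_{a,\gamma}(s)\,\nabla f(x+hsu+hrU)\big].
\]
Write $\nabla f(x+w)=P(w)+R(w)$, where $P$ is the Taylor polynomial of degree $\ell-1$ and $\|R(w)\|\le L\|w\|^{\beta-1}$. Averaging against $rW_1(r)$ turns $P(hsu+hrU)$ into $P(hsu)$. By \eqref{repro}, the polynomial parts of $\E_tg$ and $G$ therefore coincide. Since $a^{\beta-1}\le\gamma$, the remainders contribute at most
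\[
CL(2h)^{\beta-1}+\gamma^{-1}L(ah)^{\beta-1}\le CLh^{\beta-1}.
\]
The same argument with $P\equiv\nabla f(x)$ gives the bound $C\bL h$. This proves the first inequality.

For the second we use the Poincar\'e inequality on the sphere, as \citet{ACPT} do. The function $\varphi$ is odd, and on the unit ball $\|\nabla\varphi\|\le b:=2h(\|m-\nabla f(x)\|+2\bL h)$. Hence the mean of $\varphi^2$ over the sphere is at most $b^2/(d-1)\le2b^2/d$ if $d\ge2$, and at most $b^2$ if $d=1$. It follows that $\E_t\|g-m\|^2\le Cd^2h^{-2}(b^2/d+\sigma^2)$.
\end{proof}

\paragraph{The method.}
Given $\eps$, $\Delta$ and a starting point $x_1$, set $c_0=(20C_1)^{-1/2}$ and
\[
\gamma=\frac1{2C_1\Gamma},\qquad \bar\gamma=\frac1{2C_1d},\qquad \eta=\frac{c_0\gamma h}{\eps},\qquad T=\Big\lceil\frac1\gamma\Big(1+\frac\Delta{\eps h}\Big)\Big\rceil .
\]
Note that $\gamma\le\bar\gamma$. First let $m_1$ be the average of $T$ successive estimators $g(x_1,0,u,0,1)$, with $u$ any fixed unit vector. Then, for $t=1,\dots,T$, put $u_t=-m_t/\|m_t\|$ (any unit vector if $m_t=0$) and
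\begin{equation}\label{algo}
\begin{gathered}
a_t=\eta\|m_t\|/h,\qquad \gamma_t=\min\{\max\{a_t,\gamma\},\bar\gamma\},\qquad \tilde a_t=a_t\mathbf 1\{a_t\le\bar\gamma\},\\
x_{t+1}=x_t-\eta m_t,\qquad m_{t+1}=(1-\gamma_t)m_t+\gamma_t\,g(x_t,m_t,u_t,\tilde a_t,\gamma_t).
\end{gathered}
\end{equation}
The output is $x_S$, with $S$ uniform on $\{1,\dots,T\}$. The method uses $2T$ rounds. The weight $\gamma_t$ grows with the length of the step, so that $\tilde a_t\le\gamma_t$ and the kernel stays bounded.

\section{Upper bounds}\label{sec:upper}

\subsection{Only smoothness assumptions}

\begin{theorem}\label{thm:st}
Let $d\ge1$ and let Assumptions~\ref{as:f} and~\ref{as:noise} hold. Let $x_1$ be a possibly random starting point with $\E f(x_1)-f^\star\le\Delta$. Then algorithm \eqref{algo} satisfies
\[
\E\|\nabla f(x_S)\|^2\le C\eps^2,\qquad \E f(x_S)-f^\star\le C(\Delta+\eps h).
\]
Consequently,
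\[
\Tst(\eps)\le C\Big(1+\frac{\Delta}{\eps h}\Big)\Big(\frac{d^2\sigma^2}{\eps^2h^2}+\frac{d\bL^2h^2}{\eps^2}\Big).
\]
\end{theorem}

The bound has a simple reading. It costs about $d^2\sigma^2/(\eps h)^2$ rounds to estimate one gradient to accuracy $\eps$. For that price the method travels a distance $h$ and gains $\eps h$. A plain gradient step would gain only $\eps^2/\bL$.

\subsection{Smoothness and $\alpha$-gradient dominance}

\begin{theorem}\label{thm:pl}
Let $d\ge1$ and $0<\delta\le\Delta$. Put $\eps=\sqrt{\alpha\delta}$ and $h=h(\eps)$. Then restarts of algorithm \eqref{algo} achieve
\[
\Tpl(\delta)\le C\Big(1+\frac{\delta}{\eps h}\Big)\Big(\frac{d^2\sigma^2}{\eps^2h^2}+\frac{d\bL^2h^2}{\eps^2}\log\frac{2\Delta}\delta\Big).
\]
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Define
\[
\Psi(\eps,\Delta)=\frac{d^2\sigma^2}{\eps^2h(\eps)^2}\Big(1+\frac{\Delta}{\eps h(\eps)}\Big).
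\]

\begin{theorem}\label{thm:lb}
Let $d\ge26$ and $\sigma>0$. The following bounds hold even if the noises are i.i.d.\ $\mathcal N(0,\sigma^2)$.
\begin{enumerate}
\item[(i)] If $\Delta\ge C\eps^2/\bL$, then $\Tst(\eps)\ge c\,\Psi(\eps,\Delta)$.
\item[(ii)] If $\Delta\ge C\delta$ and $\bL\ge3\alpha$, then $\Tpl(\delta)\ge c\,\Psi(\sqrt{\alpha\delta},\delta)$.
\end{enumerate}
\end{theorem}

The conditions on $\Delta$ are necessary up to constants, since the origin is already a solution when $\Delta\le\eps^2/(2\bL)$ in (i), or when $\Delta\le\delta$ in (ii).

Theorems~\ref{thm:st} and~\ref{thm:lb}(i) match in all parameters whenever $\bL^2h^4\le d\sigma^2$. Theorems~\ref{thm:pl} and~\ref{thm:lb}(ii) match whenever $\bL^2h^4\log(2\Delta/\delta)\le d\sigma^2$. For fixed $\sigma>0$ both conditions hold at all sufficiently high accuracies. We make no claim of optimality for smaller noise.

\begin{corollary}\label{cor}
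Fix $\beta\ge2$ and $L,\bL,\sigma,\Delta>0$. For all $T\ge1$, $d\ge26$ and $\alpha\le\bL/3$, the two minimax risks are of the orders \eqref{rate1} and \eqref{rate2}, with constants independent of $T$, $d$ and $\alpha$. The upper bounds hold for all $d\ge1$.
\end{corollary}

\begin{proof}
For bounded $\eps$ we have $h\asymp\eps^{1/(\beta-1)}$. Also $h^4\log(2\Delta/\delta)$ is bounded when $\eps^2=\alpha\delta$ and $\delta\le\Delta$. So for $\eps$ and $\delta$ below a constant, the three theorems give
\[
\Tst(\eps)\asymp d^2\eps^{-\frac{3\beta}{\beta-1}},\qquad
\Tpl(\delta)\asymp d^2(\alpha\delta)^{-\frac{\beta}{\beta-1}}+\frac{d^2}{\alpha}(\alpha\delta)^{-\frac{\beta+2}{2(\beta-1)}} .
\]
It remains to invert these relations and to note that the output $\hat x=0$ has bounded risk.
\end{proof}

The next result shows that Theorem~\ref{thm:lb}(i) fails for $d\le3$, and for $d\le5$ when $\beta=2$.

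\begin{proposition}\label{prop:low}
Fix $\beta,L,\bL,\sigma,\Delta$ and $d<3\beta/(\beta-1)$. Then $\Tst(\eps)=O(\eps^{\kappa-3\beta/(\beta-1)})$ as $\eps\to0$, for some $\kappa>0$.
\end{proposition}

\paragraph{Idea of the construction.}
We hide the stationary points at the end of a long descending path, a principle that goes back to \citet{Vav93}. For an exact oracle and $\beta=2$, \citet{OPW26} and \citet{ZLS26} recently proved in this way that gradient descent is optimal in fixed dimension. The first of these papers uses nested rooms with hidden exits and is the closest precedent for our recursion.

Noise creates a further difficulty. Each step of the path must cost as much as estimating a gradient from a signal of unit size. But after many steps the path lies at the bottom of a deep valley, and large queries against the walls could reveal its direction cheaply. We therefore let the path run on the flat floors of nested wells, whose walls stay fixed while the path makes its small moves. Larger moves are made at every scale. They take a bounded share of the total descent, and they are too sparse to be found by blind search.

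\appendix

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Put $e_t=m_t-\nabla f(x_t)$ and $K=\Delta/(\eps h)$.

\emph{Initial estimate.} We have $d\,\E\|\nabla f(x_1)\|^2\le2d\bL\Delta=2d\Lambda K\eps^2\le2\Gamma K\eps^2$. The centered terms in $m_1$ are martingale differences, so Lemma~\ref{lem:bv} gives
\[
\E\|e_1\|^2\le2C_1\eps^2+2C_1\Gamma(2K+1)\eps^2/T\le4C_1\eps^2 .
\]

\emph{Tracking error.} Let $g_t$ be the estimator used at step $t$, and let $G_t$ be its target from Lemma~\ref{lem:bv}. Since $(1-\gamma_t)\nabla f(x_t)+\gamma_tG_t=\nabla f(x_t+\tilde a_thu_t)$, we have
\[
e_{t+1}=(1-\gamma_t)e_t+\gamma_t(g_t-G_t)-R_t,\qquad R_t=\nabla f(x_{t+1})-\nabla f(x_t+\tilde a_thu_t).
\]
Here $R_t=0$ unless $\gamma_t=\bar\gamma$, and always $\|R_t\|\le\bL\eta\|m_t\|$. Separating the conditional mean of $g_t$ and using convexity of $\|\cdot\|^2$, we get
\[
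\E_t\|e_{t+1}\|^2\le(1-\gamma_t)\|e_t\|^2+2C_1\gamma_t\eps^2+\frac{2\bL^2\eta^2}{\bar\gamma}\|m_t\|^2+C_1\gamma_t^2\big(d\|e_t\|^2+\Gamma\eps^2\big).
\]
The parameters satisfy
\[
C_1d\gamma_t\le\frac12,\qquad C_1\Gamma=\frac1{2\gamma},\qquad \frac{2\bL^2\eta^2}{\bar\gamma}\le2c_0^2\gamma,\qquad
\gamma\le\gamma_t\le\frac{\gamma_t^2}{\gamma}\le\gamma\Big(1+\frac{c_0^2\|m_t\|^2}{\eps^2}\Big).
\]
Therefore
\begin{equation}\label{track}
\E_t\|e_{t+1}\|^2\le(1-\gamma/2)\|e_t\|^2+5C_1\gamma\eps^2+\frac\gamma4\|m_t\|^2 .
\end{equation}

\emph{Descent.} Since $\eta\bL=c_0\gamma\Lambda\le1/2$,
\[
f(x_{t+1})\le f(x_t)-\frac\eta2\|\nabla f(x_t)\|^2-\frac\eta4\|m_t\|^2+\frac\eta2\|e_t\|^2 .
\]
We use a potential of the type introduced by \citet{CO19}, namely $V_t=f(x_t)-f^\star+(\eta/\gamma)\|e_t\|^2$. The last display and \eqref{track} give
\[
\E_tV_{t+1}\le V_t-\frac\eta2\|\nabla f(x_t)\|^2+5C_1\eta\eps^2 .
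\]
Now $\E V_1\le C(\Delta+\eps h)$, and $\eta T\eps^2$ lies between $c_0(\Delta+\eps h)$ and $2c_0(\Delta+\eps h)$. Summing over $t$ proves both inequalities of the theorem. The bound on $\Tst$ follows on replacing $\eps$ by $\eps/C$, because $h(\eps)/C\le h(\eps/C)\le h(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pl}]
Let $\delta_j=4^j\delta$ and $\eps_j=2^j\eps=\sqrt{\alpha\delta_j}$. Write $h_j=h(\eps_j)$ and $\Lambda_j=\bL h_j/\eps_j$. Let $J$ be the least integer with $\delta_J\ge\Delta$.

For $j=J-1,\dots,0$, apply Theorem~\ref{thm:st} from the previous output, whose expected gap is at most $\delta_{j+1}$, to reach $\E\|\nabla f\|^2\le\eps_j^2$. By gradient dominance the new expected gap is at most $\delta_j$. Since $\delta_j/(\eps_jh_j)=\bL/(\alpha\Lambda_j)$, the number of rounds in stage $j$ is at most
\[
Cd^2\sigma^2\Big(\frac1{\eps_j^2h_j^2}+\frac1{\alpha\eps_jh_j^3}\Big)+Cd\Big(\Lambda_j^2+\frac{\bL}{\alpha}\Lambda_j\Big).
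\]
The sequence $h_j$ increases and $\Lambda_j$ does not increase. So the first term is at most $2^{-j}$ times its value at $j=0$, and the second is at most its value at $j=0$. Summing over $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $\eps\le1$, $D=\eps^\kappa$ and $\phi=f+\eps^2\|\cdot\|^2$. This function satisfies Assumption~\ref{as:f} with constants $L+2$ and $\bL+2$, and
\begin{equation}\label{coer}
\phi(x)-\phi^\star\ge\eps^2\|x\|^2-\Delta .
\end{equation}
Its minimizers thus lie within distance $\sqrt\Delta/\eps$ of the origin. A $\sqrt D$-net of that ball has $O(\eps^{-d}D^{-d/2})$ points. At one of them $\phi-\phi^\star=O(D)$, and at all of them $\phi-\phi^\star=O(\eps^{-2})$.

For each point $z$ of the net, query $z$ and $0$ in a uniformly random order. This gives an estimate of $\phi(z)-\phi(0)$ that is conditionally unbiased and has variance at most $4\sigma^2$. An average of $O(D^{-2})$ such estimates is within $D$ of the truth with conditional probability at least $3/4$. Take the median of $O(\log(1/\eps))$ averages. By the Azuma--Hoeffding inequality and a union bound, all the medians are within $D$ of the truth except with probability $\eps^2D$. So the point $x_1$ with the smallest median satisfies $\E\phi(x_1)-\phi^\star=O(D)$.

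Now apply Theorem~\ref{thm:st} to $\phi$, starting from $x_1$. It gives $\E\|\nabla\phi(x_S)\|^2=O(\eps^2)$ and, by \eqref{coer}, $\E\|x_S\|^2=O(\eps^{-2})$. Hence $\E\|\nabla f(x_S)\|^2=O(\eps^2)$. The total number of rounds is
\[
O\big(\eps^{-d}D^{-d/2-2}\log(1/\eps)+D\eps^{-3\beta/(\beta-1)}+\eps^{-2\beta/(\beta-1)}\big).
\]
For small $\kappa$ the middle term dominates.
\end{proof}

\section{Proof of the lower bounds}

Theorem~\ref{thm:lb} is obtained by rescaling the following statement, in which all constants are absolute.

\begin{proposition}\label{prop:hard}
Let $d\ge26$ and let $N\ge N_*$ be a power of two. There are a random smooth function $F:\R^d\to\R$ and a random set $\cH$ such that every realization satisfies:
\begin{enumerate}
\item[(a)] $\sup_x\|F^{(j)}(x)\|\le C^{(j)}$ for each $j\ge2$, and $F(0)-F^\star\le4N$;
\item[(b)] $\|\nabla F\|\ge c_1$ and $F-F^\star\ge N/2$ outside $\cH$;
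\item[(c)] $F$ is $(c_2/N)$-gradient dominant.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] if a strategy makes $T\le c_3d^2\varsigma^2N$ single queries to $F$, with i.i.d.\ $\mathcal N(0,\varsigma^2)$ noise, then its output satisfies $\Prob(\hat x\in\cH)\le1/4$.
\end{enumerate}
\end{proposition}

We write $x=(s,w)\in\R\times\R^n$ with $n=d-1$. A \emph{direction} is a random vector uniform on the cube $[-n^{-1/2},n^{-1/2}]^n$, so its norm is at most one. All directions below are independent.

\subsection{Wells}

Fix a smooth function $\omega:\R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, has $\omega'>0$ on $(1/2,1)$, and is convex on $(-\infty,3/4]$. Put
\[
\omega_{p,R}(w)=\omega(\|w-p\|/R).
\]
This function vanishes on $B(p,R/2)$ and equals one outside $B(p,R)$. We allow $p$ and $R$ to depend on $s$. Three properties will be used.
\begin{enumerate}
\item[(W1)] If $\omega_{p,R}(w)\le3/4$, then $\omega_{p,R}(w)\le CR\|\nabla_w\omega_{p,R}(w)\|$.
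\item[(W2)] $|\partial_s\omega_{p,R}|\le(\|p'\|+|R'|)\,\|\nabla_w\omega_{p,R}\|$.
\item[(W3)] Suppose that $R\ge\rho\ge1$, that $\|p^{(j)}\|+|R^{(j)}|=O(\rho^{1-j})$ for $j\ge1$, and that $|D^{(j)}|=O(\rho^{2-j})$ for $j\ge0$. Then each derivative of order $j\ge2$ of $D(s)\omega_{p,R}(w)$ has norm $O(1)$. The implied constants depend on $j$ but not on $n$ or $\rho$.
\end{enumerate}
Property (W1) states that $\omega\le C\omega'$ on $\{\omega\le3/4\}$. This follows from convexity on $(-\infty,3/4]$ and from compactness on the rest of that set. Property (W2) is the chain rule. For (W3), put $Y=(w-p)/R$. Differentiating $RY=w-p$ shows inductively that $\|Y^{(j)}\|=O(\rho^{-j})$ where $\|Y\|\le1$. Since $\omega(\|Y\|)$ is a smooth function of $\|Y\|^2$ that is constant for $\|Y\|\ge1$, the chain and product rules give the bound $O(\rho^{2-j})$.

\subsection{The recursive construction}

For $k\ge-1$ let $\rho_k=2^{160(5/4)^k}$, so that $\rho_{k+1}=\rho_k^{5/4}$. Let $M$ be the least index with $N<2\rho_{M-1}^2$. It tends to infinity with $N$. For $0\le k<M$, let $N_k$ be the power of two in $[\rho_{k-1}^2,2\rho_{k-1}^2)$, and put $N_M=N$. For $1\le k\le M$ the ratio $N_k/N_{k-1}$ is an integer, and
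\begin{equation}\label{scales}
N_k\le2\rho_{k-1}^2,\qquad 3\rho_{k+1}\le2^{-k-3}N_{k-1},\qquad \rho_{k-1}^3\le\rho_{k+1}^2 .
\end{equation}
The middle inequality holds because $\rho_{k+1}/\rho_{k-2}^2=2^{-6(5/4)^{k-1}}\le2^{-k-5}$. Define the lengths
\[
\tau_0=\rho_1,\qquad \tau_k=\frac{N_k}{N_{k-1}}\,(\tau_{k-1}+3\rho_{k+1}).
\]
Then $\tau_k/N_k\le\tau_{k-1}/N_{k-1}+2^{-k-3}$ and $\tau_0/N_0\le1/2$. Hence $\tau_k\le N_k$.

A \emph{block of level $k$} is a function $G_k$ on $[0,\tau_k]\times\R^n$. The block of level $0$ uses one direction $v$:
\[
G_0(s,w)=(N_0+2s)\,\omega_{\theta\rho_1v/4,\,\rho_0}(w),\qquad \theta=\omega(s/\rho_1).
\]

A block of level $k\ge1$ consists of $N_k/N_{k-1}$ consecutive \emph{cycles}, each of length $\tau_{k-1}+3\rho_{k+1}$. Cycle $i$ has its own direction $v_i$ and its own independent copy of $G_{k-1}$. Put $q_0=0$ and $q_i=\rho_{k+1}v_i/4$.

Each cycle has four phases, of lengths $\rho_{k+1},\tau_{k-1},\rho_{k+1},\rho_{k+1}$. In phases 1, 3 and 4, let $\theta=\omega(\tilde s/\rho_{k+1})$, where $\tilde s$ is measured from the start of the phase. Thus $\theta$ rises from $0$ to $1$. Within cycle $i$, let $s'$ be measured from the start of phase 2, and put
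\[
q=q_{i-1},\qquad p=q+\rho_kv'/4,\qquad D=N_{k-1}+2s',\qquad A=N_k+2s-D,
\]
where $v'$ is the last direction of the copy of $G_{k-1}$. The number $A$ is constant during the cycle and lies in $(0,3N_k]$. By \eqref{scales}, $D\ge\rho_{k+1}$ throughout the cycle. We define
\[
G_k=\begin{cases}
A\,\omega_{q,\rho_k}+D\,\omega_{q,\,(1-\theta)\rho_k+\theta\rho_{k-1}}&\text{in phase 1 (narrowing)},\\[2pt]
A\,\omega_{q,\rho_k}+G_{k-1}(s',w-q)&\text{in phase 2 (recursion)},\\[2pt]
(1-\theta)A\,\omega_{q,\rho_k}+(D+\theta A)\,\omega_{p,\rho_{k-1}}&\text{in phase 3 (filling)},\\[2pt]
(D+A)\,\omega_{(1-\theta)p+\theta q_i,\,(1-\theta)\rho_{k-1}+\theta\rho_k}&\text{in phase 4 (moving)}.
\end{cases}
\]

\begin{lemma}\label{lem:block}
The following hold, with constants independent of $k$, $n$, $N$ and the directions.
\begin{enumerate}
\item[(G1)] $0\le G_k\le N_k+2s$, and $G_k=N_k+2s$ when $\|w\|\ge\rho_{k+1}/2$.
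\item[(G2)] $G_k$ is smooth. It agrees to all orders with $(N_k+2s)\omega_{0,\rho_k}$ at $s=0$, and with $(N_k+2s)\omega_{\rho_{k+1}v/4,\rho_k}$ at $s=\tau_k$, where $v$ is its last direction.
\item[(G3)] $\|G_k^{(j)}\|=O(1)$ for each $j\ge2$.
\item[(G4)] $\|\nabla(G_k-s)\|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$. Since $\rho_{k+1}\ge4\rho_k$, the ball $B(p,\rho_{k-1})$ lies in $B(q,\rho_k/2)$, and each $B(q_i,\rho_k)$ lies in $B(0,\rho_{k+1}/2)$. The ball of phase 4 is a convex combination of $B(p,\rho_{k-1})$ and $B(q_i,\rho_k)$. This gives (G1). Consecutive formulas agree to all orders at their junctions, by the induction hypothesis and because $\omega$ is flat at $0$ and $1$. This gives (G2).

Consider phase 2. If $\|w-q\|\le\rho_k/2$, then $G_k$ is a translate of $G_{k-1}$, and it inherits (G3) and (G4) with the same constants. Otherwise $G_k=A\omega_{q,\rho_k}+D$. There $\partial_s(G_k-s)=1$, and (W3) applies with $\rho=\rho_{k-1}$. In particular, the constants do not accumulate over the levels.

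In phases 1, 3 and 4, property (G3) follows from (W3) with $\rho=\rho_{k-1}$. Indeed, the amplitudes are at most $3N_k\le6\rho_{k-1}^2$, and the centers and radii change by at most $\rho_{k+1}$ over a length $\rho_{k+1}$. For $G_0$ we take $\rho=\rho_0$.

It remains to prove (G4) in these three phases and for $G_0$. In each case
\[
G_k=\tilde A(s)\,\omega_{\rm out}+\tilde D(s)\,\omega_{\rm in},\qquad \tilde A\ge0,\quad \tilde A'\le0,\quad \tilde A'+\tilde D'=2 .
\]
The outer well $\omega_{\rm out}$ does not move, and it is absent in phase 4 and in $G_0$. Let $R$ be the radius of $\omega_{\rm in}$. We record two facts.

First, $2\le\tilde D'\le C\tilde D/R$. Outside phase 3 this holds because $\tilde D'=2$ and $\tilde D\ge R$. In phase 3, by \eqref{scales},
\[
\tilde D'\le2+C\rho_{k-1}^2/\rho_{k+1}\le C\rho_{k+1}/\rho_{k-1}\le C\tilde D/R .
\]
Second, $\|\nabla_wG_k\|\ge\tilde D\|\nabla_w\omega_{\rm in}\|$. Indeed, the two wells are concentric in phase 1, and their gradients are never both nonzero in phase 3.

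Suppose that $\tilde A'\omega_{\rm out}\ne0$. Then we are in phase 3 with $\|w-q\|>\rho_k/2$. So $\omega_{\rm in}=1$ near our point, and $\partial_s(G_k-s)=-1+\tilde D'+\tilde A'\omega_{\rm out}\ge1$.

Suppose instead that $\tilde A'\omega_{\rm out}=0$. Then (W2) gives
\[
\big|\partial_s(G_k-s)+1-\tilde D'\omega_{\rm in}\big|\le C\|\nabla_wG_k\| .
\]
If $\omega_{\rm in}\ge3/4$, then $\tilde D'\omega_{\rm in}\ge3/2$. If $\omega_{\rm in}<3/4$, then $\tilde D'\omega_{\rm in}\le C\|\nabla_wG_k\|$ by (W1) and the two facts. In both cases $|\partial_s(G_k-s)|+C\|\nabla_wG_k\|\ge1/2$.
\end{proof}

\subsection{The function $F$ and properties (a)--(c)}

Fix two smooth functions $\psi$ and $\chi$ on $\R$ as follows.
\begin{itemize}
\item $\psi(a)=-a$ on $[-1,2]$, $0\le\psi''\le1$, and $\psi''=1$ outside $(-2,5/2)$. Then $\psi'\le-1/2$ on $(-\infty,5/2]$ and $\psi'\ge1/2$ on $[4,\infty)$. Also $\psi(a)\ge-a$ and $\psi\ge-4$.
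\item $\chi$ is nondecreasing, $\chi\ge1/4$, $\chi(a)=1+2a$ on $[-1/4,4]$, and $\chi'=0$ outside $[-1,5]$.
\end{itemize}
Let $p_*=\rho_{M+1}v/4$, where $v$ is the last direction of $G_M$. Write $\omega_*=\omega_{p_*,\rho_M}$ and $R(s)=\rho_M+(N-\rho_M)\,\omega(-4s/N)$. Define
\[
F(s,w)=\frac{\|w\|^2}{2N}+N\psi\Big(\frac sN\Big)+
\begin{cases}
N\chi(s/N)\,\omega_{0,R(s)}(w),&s\le0,\\
G_M(s,w),&0\le s\le\tau_M,\\
N\chi(s/N)\,\omega_*(w),&s\ge\tau_M,
\end{cases}
\]
and $\cH=[N,\infty)\times B(p_*,\rho_M)$. By \eqref{scales}, $\rho_{M+1}/N\le2^{-M}$. We choose $N_*$ so that this ratio is below a small absolute constant.

\paragraph{Property (a) and function values.}
The function $F$ is smooth by (G2). Its derivatives are bounded by (G3) and by (W3) with $\rho=\rho_M$. Also $F(0)=0$ and $F\ge-4N$. This proves (a).

For $s\le N$ we have $F\ge-N$. For $s\ge N$ and $w\notin B(p_*,\rho_M)$ we have $F\ge N(\psi+\chi)(s/N)\ge0$. On the other hand, $F(2N,p_*)\le-3N/2$. Hence $F-F^\star\ge N/2$ outside $\cH$.

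\paragraph{Gradient.}
Define
\[
\mathcal U=[5N/2,4N]\times\big\{w:\ \|w-p_*\|\le3\rho_M/4,\ \ \|\nabla\omega_*(w)\|\le1/(4N)\big\}\subset\cH .
\]
Since $\omega'$ is nondecreasing on $(-\infty,3/4]$, the second factor is a ball, so $\mathcal U$ is convex. We show that $\|\nabla F\|\ge c_1$ outside $\mathcal U$, which completes (b). Below, $\psi'$ and $\chi'$ are evaluated at $s/N$.

\emph{Case $s\le0$.} Write $\omega_\circ=\omega_{0,R(s)}$. The two contributions to $\nabla_wF$ point in the same direction, so
\[
\|\nabla_wF\|\ge\max\big\{\|w\|/N,\ N\chi\|\nabla_w\omega_\circ\|\big\}.
\]
By (W2), $|\partial_sF-\psi'-\chi'\omega_\circ|\le C\|\nabla_wF\|$. If $\omega_\circ\le3/4$, then $\chi'\omega_\circ\le C\|\nabla_wF\|$ by (W1), while $\psi'\le-1$. If $\omega_\circ>3/4$ and $s\ge-N/4$, then $\psi'+\chi'\omega_\circ\ge1/2$. If $\omega_\circ>3/4$ and $s<-N/4$, then $R=N$ and $\|w\|\ge N/2$. Each possibility gives $\|\nabla F\|\ge c$.

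\emph{Case $0\le s\le2N$.} If $\|w\|\ge\rho_{M+1}$, then $\partial_sF=1$. Otherwise the term $\|w\|^2/(2N)$ has gradient at most $2^{-M}$, and we apply (G4). The proof of (G4) also covers $\tau_M\le s\le2N$, where there is a single fixed well with $\tilde D=N+2s$.

\emph{Case $2N\le s\le4N$.} Here $\partial_sF=\psi'+2\omega_*$, which is at least $1/2$ if $\omega_*\ge3/4$. Let $\omega_*<3/4$, so that $\|w\|\le\rho_{M+1}$. If $\|\nabla\omega_*\|>1/(4N)$, then $\|\nabla_wF\|\ge5/4-2^{-M}$. Otherwise $\omega'(\|w-p_*\|/\rho_M)\le2^{-M}$. For large $M$ this forces $\|w-p_*\|\le3\rho_M/4$ and $\omega_*\le1/8$. Since our point is not in $\mathcal U$, we then have $s<5N/2$ and $\partial_sF\le-1/4$.

\emph{Case $s\ge4N$.} Here $\partial_sF\ge\psi'\ge1/2$.

\paragraph{Property (c).}
The function $F$ is coercive, and by the above its global minimizers lie in $\mathcal U$. On $\mathcal U$ the Hessian of $F$ is the sum of three terms: $I/N$, a positive semidefinite term coming from the convexity of $\omega_*$, and a mixed term of norm $2\|\nabla\omega_*\|\le1/(2N)$. So $F$ is $1/(2N)$-strongly convex on $\mathcal U$, and $F-F^\star\le N\|\nabla F\|^2$ there.

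For $\|w\|\ge N$ we have $\nabla_wF=w/N$, and for $|s|\ge CN$ we have $|\partial_sF|\ge|s|/(2N)$. Hence $\|\nabla F(x)\|^2\ge c(1+\|x\|^2/N^2)$ outside $\mathcal U$. Since $F(x)-F^\star\le CN(1+\|x\|^2/N^2)$ everywhere, (c) follows.

\subsection{Information bounds and property (d)}

We need three standard facts. Let $v$ be a direction in $\R^n$, and let $v^i$ be $v$ with its $i$-th coordinate set to zero.
\begin{enumerate}
\item[(I1)] $\Prob(\|v-z\|\le r)\le(3r)^n$ for every $z$.
\item[(I2)] Suppose that a strategy queries a function $\phi_v$ with $\mathcal N(0,\varsigma^2)$ noise, and that $\sum_i(\phi_v(x)-\phi_{v^i}(x))^2\le b^2$ for all $x$ and $v$. Suppose that $\phi_v$ does not depend on $v$ outside a fixed set, in which the strategy makes at most $T'$ queries. Then the transcript $\mathcal Y$ satisfies $I(v;\mathcal Y)\le T'b^2/(2\varsigma^2)$.
\item[(I3)] For any two laws and any event, $\Prob(\mathcal E)\log(1/\Q(\mathcal E))\le\mathrm{KL}(\Prob\|\Q)+\log2$.
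\end{enumerate}
Fact (I1) holds because a ball of radius $r$ has volume at most $(2\pi e/n)^{n/2}r^n$. Fact (I3) is Fano's inequality. For (I2), independence of the coordinates gives
\[
I(v;\mathcal Y)\le\sum_iI\big(v_i;\mathcal Y\mid(v_j)_{j\ne i}\big)\le\sum_i\E\,\mathrm{KL}(\Prob_v\|\Prob_{v^i}),
\]
and by the chain rule each divergence equals $(2\varsigma^2)^{-1}\E_v\sum_t(\phi_v-\phi_{v^i})^2(z_t)$.

\paragraph{Step 1: a block that receives few queries.}
When the recursion is unfolded, the blocks of level $k$ occupy $N/N_k$ disjoint intervals of the $s$-axis. These intervals are not random. Choose one interval $J_0$ of level $0$ uniformly at random. For $k<M$ let $J_k$ be the interval of level $k$ that contains it, and put $J_M=\R$.

The expected number of queries with $s\in J_k$ is at most $TN_k/N$. Set
\[
T_k=2^{k+5}\,TN_k/N .
\]
By Markov's inequality, the probability that some $J_k$ receives more than $T_k$ queries is at most $\sum_k2^{-k-5}\le1/16$. Fix a choice of $J_0$ for which this bound holds. Modify the strategy so that it stops and returns $0$ just before it would exceed one of the budgets $T_k$. It now suffices to prove $\Prob(\hat x\in\cH)\le3/16$ for the modified strategy.

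\paragraph{Step 2: a truncated function.}
Each direction first appears in a move, which is either a block of level $0$ or a phase 4. Call a direction \emph{old} if its move lies to the left of $J_0$, and \emph{new} otherwise. Let $v$ be the new direction of the block on $J_0$. To the left of $J_0$, the function $F$ depends only on old directions. On $J_0$ it also depends on $v$. For all these $s$ we put $F^\circ=F$.

Now let $s\in J_k\setminus J_{k-1}$ lie to the right of $J_0$, where $1\le k\le M$. The position of the level-$k$ block containing $J_0$, and all wells of higher levels around it, are determined by old directions. Let $i_0$ be the cycle of this block that contains $J_{k-1}$. In the coordinates of the block, define a ball $\mathcal B_s$ as follows.
\begin{itemize}
\item In phase 3 of cycle $i_0$, let $\mathcal B_s=B(p,\rho_{k-1})$. Its center contains the term $\rho_kv'/4$, and $v'$ is new. The outer well of this phase is determined by old directions.
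\item In phase 4 of a cycle $i\ge i_0$, let $\mathcal B_s$ be the moving ball, of radius $(1-\theta)\rho_{k-1}+\theta\rho_k$. Its center contains the terms $(1-\theta)\rho_kv'/4$ and $\theta\rho_{k+1}v_i/4$, and both $v'$ and $v_i$ are new.
\item In phases 1--3 of a cycle $i>i_0$, let $\mathcal B_s=B(q_{i-1},\rho_k)$. Its center is $\rho_{k+1}v_{i-1}/4$, and $v_{i-1}$ is new. Likewise, for $k=M$ and $s\ge\tau_M$, let $\mathcal B_s=B(p_*,\rho_M)$.
\end{itemize}
In each case, every well at $s$ that depends on a new direction lies inside $\mathcal B_s$. Define $F^\circ(s,\cdot)$ by replacing the factors $\omega_{\cdot,\cdot}$ of these wells by $1$. Then $F^\circ(s,\cdot)$ depends only on old directions, and
\begin{equation}\label{diff}
|F-F^\circ|(s,w)\le CN_k\,\mathbf 1\{w\in\mathcal B_s\}.
\end{equation}
Moreover, in each case some new direction enters the center of $\mathcal B_s$ with a coefficient at least $\rho_{k-1}^{1/4}/8$ times the radius. Conditioning on all other directions and using (I1), we get, for every fixed $w$,
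\begin{equation}\label{hit}
\Prob(w\in\mathcal B_s\mid\text{old directions})\le\pi_k^n,\qquad \pi_k=24\rho_{k-1}^{-1/4}\le e^{-2}.
\end{equation}

\paragraph{Step 3: querying the truncated function.}
Let $\Prob^\circ$ be the joint law of the directions, the strategy's randomness and the transcript when the oracle uses $F^\circ$. Let $\Q$ be obtained from $\Prob^\circ$ by resampling all new directions independently of everything else. The function $F^\circ$ involves no new direction other than $v$. So $\mathrm{KL}(\Prob^\circ\|\Q)$ is the mutual information between $v$ and the transcript, given the old directions and the strategy's randomness.

The dependence on $v$ is confined to $s\in J_0$. There it is through a Lipschitz function of $\|w-z-\theta\rho_1v/4\|^2$, where the center $z$ is determined by old directions, and it disappears when $\|w-z\|\ge\rho_1/2$. Since $\rho_0$, $\rho_1$ and $N_0$ are absolute constants,
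\[
\sum_i(F^\circ_v-F^\circ_{v^i})^2\le C\sum_i\big((w_i-z_i)^2v_i^2+v_i^4\big)\mathbf 1\{\|w-z\|\le\rho_1/2\}\le\frac Cn .
\]
By (I2), if $c_3$ is small enough,
\[
\mathrm{KL}(\Prob^\circ\|\Q)\le\frac{CT_0}{n\varsigma^2}\le Cc_3n\le\frac n{100}.
\]

Let $Z=\varsigma^{-2}\sum_t(F-F^\circ)^2(z_t)$, where $z_t$ are the queries, and let
\[
\mathcal E=\{Z>1/16\}\cup\{\hat x\in\cH\}.
\]
Under $\Q$ the queries are independent of the new directions. By \eqref{diff}, \eqref{hit}, the budgets and \eqref{scales},
\[
\E_\Q Z\le\frac C{\varsigma^2}\sum_{k=1}^MT_kN_k^2\pi_k^n\le Cc_3n^2\sum_{k\ge1}2^k\rho_{k-1}^6\pi_k^n .
\]
Here we use $n\ge25$. It gives $\rho_{k-1}^6\pi_k^n\le24^{25}\rho_{k-1}^{-1/4}e^{-2(n-25)}$, so the series converges and $\E_\Q Z\le Cc_3e^{-n}$. Also $\Q(\hat x\in\cH)\le e^{-2n}$ by \eqref{hit}. Thus $\Q(\mathcal E)\le e^{-n}$ for small $c_3$, and (I3) yields
\[
\Prob^\circ(\mathcal E)\le\frac1{100}+\frac{\log2}{25}\le\frac1{16}.
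\]

\paragraph{Step 4: returning to $F$.}
Consider the oracle that uses $F$ as long as the running value of $Z$, including the current query, is at most $1/16$, and uses $F^\circ$ afterwards. By the chain rule, the resulting law $\Prob'$ satisfies $\mathrm{KL}(\Prob'\|\Prob^\circ)\le1/32$. Pinsker's inequality gives $\Prob'(\mathcal E)\le1/16+1/8$.

The laws $\Prob$ and $\Prob'$ agree on $\{Z\le1/16\}$, which contains the complement of $\mathcal E$. Hence $\Prob(\hat x\in\cH)\le\Prob(\mathcal E)=\Prob'(\mathcal E)\le3/16$. This proves (d) and completes the proof of Proposition~\ref{prop:hard}.\qed

\subsection{Proof of Theorem~\ref{thm:lb}}

In part (i) put $K=\Delta/(\eps h)$. In part (ii) put $\eps=\sqrt{\alpha\delta}$ and $K=\delta/(\eps h)$. A strategy with $T$ rounds makes $2T$ single queries. We will find a prior on admissible functions under which, if $T\le cd^2\sigma^2(1+K)/(\eps h)^2$, then with probability at least $3/4$
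\[
\|\nabla f(\hat x)\|\ge2\eps\ \text{ in (i)},\qquad f(\hat x)-f^\star\ge2\delta\ \text{ in (ii)}.
\]
This implies the theorem. Let $K_0$ be a large constant.

\paragraph{First case: $K\ge K_0$.}
Take $f(x)=aF(x/b)$ with $b=\lambda h$ and $a=\kappa\eps b$. Here $\kappa=\max\{2/c_1,(8/c_2)^{1/2}\}$, and $\lambda$ is a large constant. By (a), $F\in\cF_\beta(C)\cap\cF_2(C)$. So the two smoothness constants of $f$ are at most
\[
C\kappa\eps(\lambda h)^{1-\beta}\le L\qquad\text{and}\qquad C\kappa\eps/(\lambda h)\le\bL,
\]
by \eqref{h}. Querying $f$ amounts to querying $F$ with noise level $\varsigma=\sigma/a$.

In (i), let $N$ be the largest power of two with $4aN\le\Delta$. Then $f(0)-f^\star\le\Delta$, and $\|\nabla f\|\ge c_1\kappa\eps\ge2\eps$ outside $b\cH$.

In (ii), let $N$ be the power of two with $4\delta\le aN<8\delta$. Then $f(0)-f^\star\le32\delta\le\Delta$, and $f-f^\star\ge2\delta$ outside $b\cH$. By (c), $f$ is gradient dominant with constant
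\[
\frac{c_2a}{b^2N}=\frac{c_2\kappa^2\eps^2}{aN}\ge\frac{c_2\kappa^2\alpha}8\ge\alpha .
\]

In both parts $N\ge cK$, so $N\ge N_*$ when $K_0$ is large. The claim now follows from (d).

\paragraph{Second case: $K<K_0$.}
Here a strongly convex family suffices. It is of the type used by \citet{Loginov26}, and we give the argument for completeness.

Let $\nu=\bL/3$ in (i) and $\nu=\alpha$ in (ii). In both parts $\eps\le C\nu h$. Let $v$ be a direction in $\R^d$. Put $r=e^{-4}/3$, $\kappa=4/r$ and $b=\lambda h$, with a new large constant $\lambda$, and define
\[
f_v(x)=\nu\|x\|^2-\kappa\eps\langle v,x\rangle\big(1-\omega(\|x\|/b)\big).
\]
The second term has Hessian of norm at most $C\kappa\eps/b\le\nu$ and H\"older constant at most $C\kappa\eps b^{1-\beta}\le L$. So $f_v$ is $\nu$-strongly convex and satisfies Assumption~\ref{as:f}. Its minimizer is $x_v=\kappa\eps v/(2\nu)\in B(0,b/2)$, and $f_v(0)-f_v^\star\le\kappa^2\eps^2/(4\nu)\le\Delta$.

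We have $\sum_i(f_v-f_{v^i})^2\le\kappa^2\eps^2b^2/d$. By (I2), the mutual information between $v$ and the transcript is at most $d/4$ when $T\le cd^2\sigma^2/(\eps h)^2$. By (I1) and (I3), the event $\|\hat x-x_v\|\le r\kappa\eps/(2\nu)=2\eps/\nu$ then has probability at most $(d/4+\log2)/(4d)\le1/4$. Outside this event, strong convexity gives $\|\nabla f_v(\hat x)\|\ge2\eps$ and $f_v(\hat x)-f_v^\star\ge2\eps^2/\nu$. In part (ii) the last quantity equals $2\delta$.\qed

\end{document}
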